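\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\MVol}{\operatorname{MVol}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Extremal mixed volumes of normal complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowak, O'Melveny, and Ross found two conditions on a weighted fan under which its normal complexes satisfy the Alexandrov--Fenchel inequalities. Under the same conditions, we determine all cases of equality, for all pseudocubical values. The fan need not be tropical, and the dimensions of the complexes are unrestricted. The proof also gives the equality cases for all Lorentzian polynomials and for generalized permutohedra on the Bergman fan of any matroid.
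\end{abstract}

\maketitle

\section{Introduction}

The Alexandrov--Fenchel inequalities for convex bodies date from 1937, but their equality cases were found only recently: by Shenfeld and van Handel for polytopes \cite{SvH}, and by Xiong and Zou in general \cite{XZ}. This paper treats the equality problem for normal complexes, the nonconvex objects introduced by Nathanson and Ross \cite{NR}. A normal complex arises from a simplicial $d$-fan $\Sigma$ by cutting off each cone with hyperplanes perpendicular to its rays, at positions recorded by a \emph{pseudocubical} vector $z\in\R^{\Sigma(1)}$. Nowak, O'Melveny, and Ross \cite{NOR} proved that a connectivity condition on $\Sigma$, together with a spectral condition on its two-dimensional stars, implies
\begin{equation}\label{eq:AF}
\MVol(z_1,z_2,z_3,\dots,z_d)^2\geq\MVol(z_1,z_1,z_3,\dots,z_d)\MVol(z_2,z_2,z_3,\dots,z_d).
\end{equation}
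We ask: \emph{for which pseudocubical values is \eqref{eq:AF} an equality?} Our main result (Theorem~\ref{thm:main}) gives a necessary and sufficient condition, under the hypotheses of \cite{NOR} and no others.

The difficulty lies on the boundary of the pseudocubical cone, where faces collapse and the reference complexes $z_3,\dots,z_d$ may lose dimension. We show that these complexes influence the answer only through their supports, a set of \emph{inactive} rays, and one linear equation for each \emph{critical set} of indices. For a generic inner product, the answer can be read from the one-dimensional faces (Theorem~\ref{thm:walls}). In that case, provided the two sides are positive, equality holds exactly when some $z_1-cz_2$ can be altered on the inactive rays so that its signed length vanishes on an explicit set of walls.

\subsection{Overview of the paper}

Section 2 collects what we need from \cite{NR,NOR}. In Section 3, we prove that pseudocubical values are closed under coordinatewise minimum (Proposition~\ref{prop:min}). It follows that a normal complex has a full-dimensional family of companions with the same support.

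In Section 4, we isolate the properties of mixed volumes that our argument uses, under the name \emph{Lorentzian system}, and we study critical sets. In Section 5, we state the main theorem and derive it from a result about all Lorentzian systems (Theorem~\ref{thm:general}). The proof replaces the reference complexes by their companions, one at a time.

In Section 6, we translate the answer into lengths of walls. This is done for generic inner products, and for supercritical collections whose supports make no obtuse angle with their complements. We do not know whether this translation is valid for all supercritical collections; Theorem~\ref{thm:main} itself has no such restriction.

In Section 7, we apply Theorem~\ref{thm:general} to matroids (Theorem~\ref{thm:matroid}), and we show by example that two tempting simplifications of it are false.

\subsection{Relation to other work}

For tropical fans, the inequality \eqref{eq:AF} was extended to all convex divisors by Ross \cite{Ross} and by Br\"and\'en and Leake \cite{BL}. Shenfeld and van Handel asked for analogues of their equality theorem outside convex geometry \cite[Section~16.2]{SvH}. Hu and Xiao \cite{HX1} formulated precise conjectures and proved them for nef classes whose $k$th member has numerical dimension at least $k+2$, with versions for Bergman fans under positivity assumptions. On smooth complex projective varieties, the supercritical case was then settled by Hu and Xiao for free classes \cite{HX2} and by Hu for nef classes \cite{Hu}. The last paper also works in an algebraic setting, which may overlap with the supercritical case of Theorem~\ref{thm:matroid}. Nondegeneracy of Hessians of Lorentzian polynomials was studied in \cite{MNY}. To our knowledge, no earlier result covers all collections, including those with critical sets, for normal complexes, Bergman fans, or Lorentzian polynomials. Our proof uses only Hodge--Riemann relations of degree one, and it needs neither balancing nor Poincar\'e duality.

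Several ingredients are borrowed. The correction on inactive rays in Lemma~\ref{lem:step} is the local Alexandrov--Fenchel argument of \cite{SvH}, in the form given to it in \cite{HX1}. Moving a reference body inside a face of the nef cone is the propagation idea of \cite{SvH}. Critical sets go back to Panov \cite{Panov}, and a simultaneous replacement of several critical sets, related to Step 2 of our proof, appears for convex bodies in \cite[Lemma~3.3]{XZ}. The new points are Proposition~\ref{prop:min}, the description of the critical contribution by multilinear forms, and the resulting classifications.

\section{Background on normal complexes}

This section fixes notation and records the results of \cite{NR,NOR} that we use.

\subsection{Normal complexes}

Let $\Sigma$ be a pure simplicial $d$-fan in a real vector space with inner product $*$. Each ray $\rho$ carries a generator $u_\rho$, and $\omega:\Sigma(d)\to\R_{>0}$ is a weight function. We identify a cone with its set of rays. A \textbf{wall} is a cone of dimension $d-1$.

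For $z\in\R^{\Sigma(1)}$ and $\sigma\in\Sigma$, let $w_\sigma(z)$ be the vector in the span of $\sigma$ with $w_\sigma(z)*u_\rho=z_\rho$ for all $\rho\in\sigma$. The vector $z$ is \textbf{pseudocubical} if $w_\sigma(z)\in\sigma$ for all $\sigma$, and \textbf{cubical} if $w_\sigma(z)$ always lies in the relative interior $\sigma^\circ$. For pseudocubical $z$, the polytopes
\[
P_\sigma(z)=\{v\in\sigma\mid v*u_\rho\leq z_\rho\text{ for all }\rho\in\sigma\}
\]
form the \textbf{normal complex} $C(z)$. The vertices of $P_\sigma(z)$ are the points $w_\tau(z)$ with $\tau\subseteq\sigma$, and $P_\sigma(z+z')=P_\sigma(z)+P_\sigma(z')$. The \textbf{mixed volume} is
\[
\MVol(z_1,\dots,z_d)=\sum_{\sigma\in\Sigma(d)}\omega(\sigma)\MVol_\sigma\big(P_\sigma(z_1),\dots,P_\sigma(z_d)\big),
\]
where the simplex spanned by the origin and the basis dual to $(u_\rho)_{\rho\in\sigma}$ has volume one.

\subsection{Products and faces}

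Assume that cubical values exist. They form the interior of the pseudocubical cone, so $\MVol$ extends uniquely to a symmetric multilinear form on $\R^{\Sigma(1)}$, which we write as a product $x_1\cdots x_d$. For linear combinations $\Gamma,\Gamma'$ of $k$-fold products, $\Gamma\equiv\Gamma'$ means that they agree after multiplication by any $d-k$ further vectors. Let $e_\rho$ be the standard basis vectors, and put $e_\tau=\prod_{\rho\in\tau}e_\rho$.

The \textbf{star} $\Sigma^\tau$ is obtained by projecting the cones containing $\tau$ to the orthogonal complement of $\tau$. It inherits generators, weights, and an inner product. Its rays are indexed by the $\eta\notin\tau$ with $\tau\cup\eta\in\Sigma$, and the rule
\[
x^\tau_\eta=x_\eta-w_\tau(x)*u_\eta
\]
defines a surjective linear map $x\mapsto x^\tau$. By \cite[Proposition~4.1, Lemma~4.2, Proposition~4.6]{NOR}, the vector $w_{\sigma^\tau}(x^\tau)$ is the projection of $w_\sigma(x)$, the map $x\mapsto x^\tau$ preserves (pseudo)cubical values, and it is compatible with iterating stars. The complex $C(z^\tau)$ is the face of $C(z)$ associated to $\tau$.

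The facet formula \cite[Proposition~4.13]{NOR} states that
\[
x_1\cdots x_d=\sum_\rho x_{1,\rho}\MVol_{\Sigma^\rho}(x_2^\rho,\dots,x_d^\rho).
\]
Iterating it gives, for $\tau\in\Sigma(k)$,
\begin{equation}\label{eq:face}
e_\tau x_1\cdots x_{d-k}=\MVol_{\Sigma^\tau}(x_1^\tau,\dots,x_{d-k}^\tau).
\end{equation}
In particular, $e_\sigma=\omega(\sigma)$ for maximal $\sigma$. For $k<d$, one more application gives
\begin{equation}\label{eq:expand}
x\,e_\tau\equiv\sum_\eta x^\tau_\eta\,e_{\tau\cup\eta}.
\end{equation}

\subsection{Alexandrov--Fenchel inequalities}

We call $(\Sigma,\omega,*)$ \textbf{regular} if it has a cubical value and
\begin{enumerate}
\item[(i)] $\Sigma^\tau\setminus\{0\}$ is connected whenever $\dim\tau\leq d-3$;
\item[(ii)] the quadratic volume polynomial of $\Sigma^\tau$ has exactly one positive eigenvalue whenever $\dim\tau=d-2$.
\end{enumerate}
Stars of dimension at least two inherit regularity.

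\begin{theorem}[{\cite[Theorems~5.1 and 5.7]{NOR}}]\label{thm:NOR}
If $(\Sigma,\omega,*)$ is regular and $z_3,\dots,z_d$ are cubical, then the bilinear form $(v,v')\mapsto vv'z_3\cdots z_d$ has exactly one positive eigenvalue. Consequently, \eqref{eq:AF} holds for cubical values and, by continuity, for pseudocubical values.
\end{theorem}

\section{Intersections of normal complexes}

The goal of this section is to show that the cone-by-cone intersection of two normal complexes is again a normal complex.

\begin{proposition}\label{prop:min}
If $z$ and $z'$ are pseudocubical, then so is their coordinatewise minimum.
\end{proposition}

\begin{proof}
For a cone $\sigma$, let $H$ be the inverse of the Gram matrix of $(u_\rho)_{\rho\in\sigma}$. Then
\begin{equation}\label{eq:coeff}
w_\sigma(x)=\sum_{\rho\in\sigma}c^\sigma_\rho(x)u_\rho\qquad\text{where}\qquad c^\sigma_\rho(x)=\sum_{\eta\in\sigma}H_{\rho\eta}x_\eta.
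\end{equation}
The difference $w_\sigma(x)-w_{\sigma\setminus\eta}(x)$ is orthogonal to $\sigma\setminus\eta$, so it is a multiple of $\sum_\rho H_{\rho\eta}u_\rho$. The coefficient of $u_\eta$ determines the multiple, and we obtain
\begin{equation}\label{eq:drop}
c^\sigma_\rho(x)=c^{\sigma\setminus\eta}_\rho(x)+\frac{H_{\rho\eta}}{H_{\eta\eta}}c^\sigma_\eta(x)\qquad\text{for }\rho\neq\eta.
\end{equation}

Let $y=\min(z,z')$, and suppose that $\sigma$ is a minimal cone with $w_\sigma(y)\notin\sigma$. Put $t_\rho=c^\sigma_\rho(y)/\sqrt{H_{\rho\rho}}$, and choose $\rho\in\sigma$ with $t_\rho$ smallest, so that $t_\rho<0$.

Suppose that $H_{\rho\eta}>0$ for some $\eta\neq\rho$. Since $H$ is positive definite, $\theta=H_{\rho\eta}/\sqrt{H_{\rho\rho}H_{\eta\eta}}$ lies strictly between $0$ and $1$. By \eqref{eq:drop} and the minimality of $\sigma$, we get $t_\rho\geq\theta t_\eta\geq\theta t_\rho>t_\rho$, which is absurd.

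Hence $H_{\rho\eta}\leq0$ for all $\eta\neq\rho$. We may assume that $y_\rho=z_\rho$. Since $y\leq z$, formula \eqref{eq:coeff} gives $c^\sigma_\rho(y)\geq c^\sigma_\rho(z)\geq0$, contradicting $t_\rho<0$.
\end{proof}

Pseudocubical values have nonnegative coordinates. The \textbf{support} of $z$ is the set $S$ of rays on which it is nonzero, and we write $\R^S$ for the space of vectors vanishing outside $S$.

\begin{corollary}\label{cor:support}
Suppose that cubical values exist, and let $S$ be the support of a pseudocubical value $z$. Then the pseudocubical values in $\R^S$ have nonempty interior in $\R^S$.
\end{corollary}

\begin{proof}
If $a$ is cubical and $t$ is large, then $\min(a,tz)$ is the coordinate projection of $a$ to $\R^S$. This projection is an open map, and the cubical values form an open set.
\end{proof}

\section{Lorentzian systems}

We now set up a framework that contains normal complexes, Lorentzian fans, and Lorentzian polynomials.

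\subsection{Definition and first properties}

A \textbf{Lorentzian system} of degree $d\geq2$ consists of a finite set $R$ of \textbf{rays}, a symmetric $d$-linear product on $\R^R$, and a closed convex cone $\cN\subseteq\R^R$ with nonempty interior. The elements of $\cN$ are called \textbf{nef}. We require the following for all nef $x_1,\dots,x_d$ and all $\rho\in R$.
\begin{enumerate}
\item[(L1)] We have $x_1\cdots x_d\geq0$ and $e_\rho x_2\cdots x_d\geq0$. The first inequality is strict if all $x_i$ are interior.
\item[(L2)] The form $(v,v')\mapsto vv'x_3\cdots x_d$ has at most one positive eigenvalue. If $d\geq 3$, so does $(v,v')\mapsto vv'e_\rho x_4\cdots x_d$.
\end{enumerate}
There are three sources of examples.
\begin{itemize}
\item A regular triple with its pseudocubical cone. Here (L1) follows from positivity of mixed volumes and \eqref{eq:face}, and (L2) from Theorem~\ref{thm:NOR} for $\Sigma$ and $\Sigma^\rho$.
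\item A Lorentzian fan in the sense of \cite{Ross}, with mixed degrees and the cone of convex piecewise linear functions. This includes Bergman fans of matroids.
\item A nonzero Lorentzian polynomial $f$ \cite{BH}, with $x_1\cdots x_d=\partial_{x_1}\cdots\partial_{x_d}f$ and the nonnegative orthant.
\end{itemize}

Fix an interior point $a\in\cN$. For any nef $x$, the vector $a-\varepsilon x$ is nef for small $\varepsilon>0$. Hence a product of nef vectors, possibly with one factor $e_\rho$, is $\equiv0$ if and only if it vanishes against the complementary power of $a$.

\begin{lemma}\label{lem:hodge}
Let $Q$ be a symmetric bilinear form with at most one positive eigenvalue. Suppose that $x\notin\rad Q$, that $Q(x,x)\geq0$, and that $Q(v,x)=0$. Then $Q(v,v)\leq0$. If $Q(v,v)=0$, then $v-cx\in\rad Q$ for some $c\in\R$, and $c=0$ when $Q(x,x)>0$.
\end{lemma}

\begin{proof}
The hypotheses on $x$ prevent $Q$ from being negative semidefinite, so $Q$ has signature $(1,k)$ modulo its radical. In that signature, the orthogonal complement of a positive vector is negative definite. The orthogonal complement of a nonzero null vector is negative semidefinite, with radical spanned by that vector.
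\end{proof}

The \textbf{numerical dimension} $\nd(x)$ of a nef vector is the largest $k\leq d$ with $x^k\not\equiv0$. For normal complexes, the positivity criterion for mixed volumes \cite[Theorem~5.1.8]{Schneider} gives $\nd(z)=\dim C(z)$. We write $x_I=\sum_{i\in I}x_i$. The next lemma is known \cite[Theorem~3.7]{HX1}, and we recall its proof.

\begin{lemma}\label{lem:hall}
Let $x_1,\dots,x_k$ be nef, with $k\leq d$. The function $I\mapsto\nd(x_I)$ is submodular, and $x_1\cdots x_k\not\equiv0$ if and only if $\nd(x_I)\geq|I|$ for all $I$.
\end{lemma}

\begin{proof}
By (L1) and (L2), the polynomial $(t_0a+t_1x_1+\dots+t_kx_k)^d$ is Lorentzian on the positive orthant in the sense of \cite{BL}, which is shown there to agree with the notion of \cite{BH}. Its support is therefore M-convex \cite[Theorem~2.25]{BH}. An M-convex set consists of all lattice points in the base polytope of a submodular function \cite[Chapter~4]{Murota}. Here that function sends $I$ to the degree of the polynomial in the variables indexed by $I$. This degree is $\nd(x_I)$ if $0\notin I$, and $d$ otherwise. Now test whether $t_0^{d-k}t_1\cdots t_k$ lies in the support.
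\end{proof}

\subsection{Critical sets}

Let $d\geq3$ and $J=\{3,\dots,d\}$. For a tuple $x=(x_r)_{r\in J}$, write $\bx=x_3\cdots x_d$. A \textbf{reference collection} consists of nef vectors $z_r$ ($r\in J$) with nonnegative coordinates and $\bz\not\equiv0$, together with subspaces $V_r$ such that
\[
z_r\in V_r\subseteq\R^{S_r}\qquad\text{and}\qquad V_r\text{ is spanned by nef vectors},
\]
where $S_r$ is the support of $z_r$. A ray $\rho$ is \textbf{inactive} for $x$ if $e_\rho\bx\equiv0$, and \textbf{active} otherwise. When no tuple is named, we mean $x=z$.

Let $V_r^\circ$ be the interior of $V_r\cap\cN$ in $V_r$. A tuple $x$ is \textbf{admissible} if $x_r\in V_r^\circ\cup\{z_r\}$ for all $r$. If $y\in V_r^\circ$ and $\varepsilon>0$ is small, then $y-\varepsilon z_r$ is nef and $z_r-\varepsilon y$ has nonnegative coordinates. By (L1),
\begin{equation}\label{eq:compare}
\varepsilon z_r\Gamma\leq y\Gamma\leq\varepsilon^{-1}z_r\Gamma
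\end{equation}
for every product $\Gamma$ of $d-1$ nef vectors. Thus, exchanging $z_r$ and $y$ never affects whether a product of nef vectors vanishes.

The \textbf{excess} of $I\subseteq J$ is $\ex(I)=\nd(z_I)-|I|$. It is nonnegative and submodular by Lemma~\ref{lem:hall}, so there is a largest set $J_0$ of excess zero. A \textbf{critical set} is a set of excess one that is maximal among the sets of excess at most one. Let $J_2$ consist of the indices that lie in no set of excess at most one. The collection is \textbf{supercritical} if $J_2=J$.

If $I$ is critical, then $\ex(I\cup J_0)\leq1$, so $I$ strictly contains $J_0$. If $I'$ is another critical set, then $\ex(I\cup I')\geq2$. This forces $\ex(I\cap I')=0$, so $I\cap I'=J_0$. Hence $J$ is the disjoint union of $J_0$, $J_2$, and the nonempty \textbf{blocks} $B_I=I\setminus J_0$.

Let $x$ be admissible and $y\in V_r^\circ\cup\{z_r\}$. Lemma~\ref{lem:hall} and \eqref{eq:compare} give
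\begin{equation}\label{eq:positive}
\begin{aligned}
y\,\bx&\not\equiv0&&\text{if }r\notin J_0,\\
y\,x_r\,\bx&>0&&\text{if }r\in J_2,\\
x_r\,x_s\,\bx&>0&&\text{if $r$ and $s$ lie in different blocks}.
\end{aligned}
\end{equation}
For the last line, note that a set containing both $r$ and $s$ has excess at least two.

Write $V_I=\sum_{r\in I}V_r$. The next lemma is a numerical version of the fact that general fibers of a morphism have the same class.

\begin{lemma}\label{lem:fiber}
Let $I\subseteq J$ be nonempty, with $k=\nd(z_I)<d$. Every product of $k$ vectors in $V_I$ is equivalent to a multiple of $z_I^k$.
\end{lemma}

\begin{proof}
The set $U=\{z_I\}\cup\sum_{r\in I}V_r^\circ$ spans $V_I$. By \eqref{eq:compare}, a product of $k$ elements of $U$ is $\not\equiv0$, while a product of $k+1$ elements is $\equiv0$. Changing one factor at a time, it suffices to show that $y\Gamma$ and $y'\Gamma$ are proportional when $y,y'\in U$ and $\Gamma$ is a product of $k-1$ elements of $U$.

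For interior $b\in\cN$, put $Q(v,v')=vv'\Gamma b^{d-k-1}$. This form vanishes on the span of $y$ and $y'$, and $Q(y',b)>0$. By Lemma~\ref{lem:hodge}, $y-c(b)y'\in\rad Q$ for some number $c(b)$. In terms of the polynomials $p(b)=y\Gamma b^{d-k}$ and $q(b)=y'\Gamma b^{d-k}$, this says that $\nabla p=c\nabla q$. Pairing with $b$ gives $c=p/q$, so $\nabla(p/q)=0$. Thus $c$ is constant on the interior of $\cN$, and polarizing $p=cq$ gives $y\Gamma\equiv cy'\Gamma$.
\end{proof}

For a critical set $I$ and any tuple $x$, define
\[
C_I(x)=z_I^{|I|+1}\prod_{r\in J\setminus I}x_r.
\]
This product has $d-1$ factors, so it is a linear functional on $\R^R$. It does not involve the $x_r$ with $r\in I$.

\begin{lemma}\label{lem:independent}
Let $x$ be admissible and let $I$ be critical.
\begin{enumerate}
\item $C_I(x)\not\equiv0$, and some $g_I\in V_I$ satisfies $g_I\prod_{r\in I}x_r\equiv z_I^{|I|+1}$.
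\item If $I'\neq I$ is critical, then $C_I(x)$ and $C_{I'}(x)$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r\in B_I$. By Lemma~\ref{lem:fiber}, $x_r\prod_{s\in I}x_s\equiv cz_I^{|I|+1}$ for some $c$, so $x_r\bx\equiv cC_I(x)$. The left side is nonzero by \eqref{eq:positive}, which proves (1) with $g_I=x_r/c$.

Since $\nd(z_I)=|I|+1$, we have $x_rC_I(x)=0$. For $s\in B_{I'}$, however, $x_rC_{I'}(x)$ is a nonzero multiple of $x_rx_s\bx>0$. This proves (2).
\end{proof}

\section{Equality cases}

We can now state the main result. For a regular triple and pseudocubical $z_3,\dots,z_d$, the notions of Section 4 are geometric. The excess of $I$ is $\dim C(z_I)-|I|$. By \eqref{eq:face} and Lemma~\ref{lem:hall} for $\Sigma^\rho$, a ray $\rho$ is inactive exactly when $\dim C(z_I^\rho)<|I|$ for some $I\subseteq J$.

\begin{theorem}\label{thm:main}
Let $(\Sigma,\omega,*)$ be regular of dimension $d\geq3$, and let $z_1,\dots,z_d$ be pseudocubical with $\MVol(z_1,\dots,z_d)>0$. Let $S_r$ be the support of $z_r$. Equality holds in \eqref{eq:AF} if and only if there exist $c>0$, a vector $\beta\in\R^{\Sigma(1)}$, and a function $\varphi_I:\prod_{r\in I}S_r\to\R$ for each critical set $I$, such that
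\begin{enumerate}
\item $z_1-cz_2$ agrees with $\beta$ on every active ray;
\item for all $(\rho_3,\dots,\rho_d)\in S_3\times\dots\times S_d$, writing $\rho_I=(\rho_r)_{r\in I}$,
\[
\beta\,e_{\rho_3}\cdots e_{\rho_d}\equiv\sum_{I\text{ critical}}\varphi_I(\rho_I)\;z_I^{|I|+1}\prod_{r\in J\setminus I}e_{\rho_r};
\]
\item $\sum_{\rho_I}\varphi_I(\rho_I)\prod_{r\in I}z_{r,\rho_r}=0$ for each critical set $I$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\MVol(z_1,\dots,z_d)=0$, then both sides of \eqref{eq:AF} vanish. By Lemma~\ref{lem:hall}, this happens exactly when $\dim C(z_I)<|I|$ for some $I\subseteq\{1,\dots,d\}$. So all cases are accounted for.
\end{remark}

\begin{remark}
By \eqref{eq:compare} and Lemma~\ref{lem:fiber}, the critical sets depend only on the supports $S_r$, as does $z_I^{|I|+1}$ up to a scalar. Hence Condition (2) depends only on the supports. For a supercritical collection, its right side is zero and Condition (3) is empty.
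\end{remark}

\subsection{Reduction to Lorentzian systems}

Theorem~\ref{thm:main} is a consequence of the following description of the kernel of $\bz$.

\begin{theorem}\label{thm:general}
Fix a reference collection in a Lorentzian system of degree $d\geq3$. A vector $\alpha$ satisfies $\alpha\bz\equiv0$ if and only if it agrees on all active rays with a vector $\beta$ such that
\begin{equation}\label{eq:formula}
\beta\,\bx\equiv\sum_{I\text{ critical}}\varphi_I(x)\,C_I(x)\qquad\text{for all }x\in V_3\times\dots\times V_d,
\end{equation}
where each $\varphi_I$ is a multilinear form in $(x_r)_{r\in I}$ with $\varphi_I(z)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:general}]
Let $Q(v,v')=vv'\bz$, so that $Q(z_1,z_2)>0$. If equality holds in \eqref{eq:AF}, then $Q(z_2,z_2)>0$. With $c=Q(z_1,z_2)/Q(z_2,z_2)$, the vector $\alpha=z_1-cz_2$ satisfies $Q(\alpha,z_2)=Q(\alpha,\alpha)=0$. Lemma~\ref{lem:hodge} then gives $\alpha\bz\equiv0$. Conversely, if $(z_1-cz_2)\bz\equiv0$, then pairing with $z_1$ and with $z_2$ gives equality.

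By Corollary~\ref{cor:support}, we may take $V_r=\R^{S_r}$ in Theorem~\ref{thm:general}. Condition (2) is \eqref{eq:formula} on basis vectors, and Condition (3) says that $\varphi_I(z)=0$.
\end{proof}

\subsection{Replacing one reference vector}

The proof of Theorem~\ref{thm:general} rests on the following lemma.

\begin{lemma}\label{lem:step}
Let $x$ be admissible, let $r\notin J_0$, and put $\Gamma=\prod_{s\in J\setminus\{r\}}x_s$. Suppose that $\alpha\bx\equiv0$. There is a vector $\gamma$, supported on rays inactive for $x$, such that for all $y\in V_r$,
\[
(\alpha-\gamma)\,y\,\Gamma\equiv
\begin{cases}
0&\text{if }r\in J_2,\\
\text{a multiple of }C_I(x)&\text{if }r\in B_I.
\end{cases}
\]
If $x_r\in V_r^\circ$, one can take $\gamma=0$.
\end{lemma}

\begin{proof}
For any vector $y$, let $Q_y(v,v')=vv'y\Gamma$. If $y\in V_r^\circ$, then $Q_y(x_r,x_r)\geq0$, and $x_r\notin\rad Q_y$ by \eqref{eq:positive}. We first find $\gamma$ such that $\beta=\alpha-\gamma$ satisfies
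\begin{equation}\label{eq:null}
Q_y(\beta,\beta)=0\qquad\text{for all }y\in V_r.
\end{equation}

Suppose that $x_r\in V_r^\circ$. For $y\in V_r^\circ$, we have $Q_y(\alpha,x_r)=0$, so $Q_y(\alpha,\alpha)\leq0$ by Lemma~\ref{lem:hodge}. The linear function $y\mapsto Q_y(\alpha,\alpha)$ is thus nonpositive on the open set $V_r^\circ$, and it vanishes at $x_r$. Hence it is zero on $V_r$, and \eqref{eq:null} holds with $\gamma=0$.

Suppose instead that $x_r=z_r$. Let $W$ be spanned by the $e_\rho$ such that $\rho\in S_r$ is inactive for $x$. We have $Q_a(z_r,z_r)>0$ by \eqref{eq:positive}, and $Q_a(W,z_r)=0$. By Lemma~\ref{lem:hodge}, the radical of $Q_a|_W$ is contained in $\rad Q_a$. The functional $Q_a(\alpha,\cdot)|_W$ therefore vanishes on that radical, so it equals $Q_a(\gamma,\cdot)|_W$ for some $\gamma\in W$. Then $\beta=\alpha-\gamma$ satisfies $\beta\bx\equiv0$ and $Q_a(\beta,W)=0$.

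We claim that $Q_{e_\rho}(\beta,\beta)\leq0$ for all $\rho\in S_r$. If $\rho$ is active for $x$, then $z_r\notin\rad Q_{e_\rho}$ and $Q_{e_\rho}(\beta,z_r)=0$. If $\rho$ is inactive for $x$, then $Q_{e_\rho}(\beta,a)=Q_a(\beta,e_\rho)=0$, and either $Q_{e_\rho}=0$ or $Q_{e_\rho}(a,a)>0$. In both cases, the claim follows from (L1), (L2), and Lemma~\ref{lem:hodge}. Since
\[
0=\beta^2\bx=\sum_{\rho\in S_r}z_{r,\rho}\,Q_{e_\rho}(\beta,\beta)
\]
and the coefficients $z_{r,\rho}$ are positive, every term vanishes. As $V_r\subseteq\R^{S_r}$, this proves \eqref{eq:null}.

Now let $y\in V_r^\circ$. We have $Q_y(\beta,x_r)=Q_y(\beta,\beta)=0$, so Lemma~\ref{lem:hodge} gives $\beta y\Gamma\equiv c\,x_ry\Gamma$ for some $c$. If $r\in J_2$, then $Q_y(x_r,x_r)>0$ by \eqref{eq:positive}, so $c=0$. If $r\in B_I$, then $x_ry\Gamma$ is a multiple of $C_I(x)$ by Lemma~\ref{lem:fiber}. The conclusion extends to all $y\in V_r$ by linearity.
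\end{proof}

We say that $\beta$ has \textbf{coefficients} $(\lambda_I)$ at $x$ if $\beta\bx\equiv\sum_I\lambda_IC_I(x)$, the sum being over critical sets. Coefficients need not be unique, since the $C_I(x)$ are only known to be pairwise independent.

\begin{corollary}\label{cor:move}
Let $x$ and $x'$ be admissible tuples that differ only at an index $r\notin J_0$. Suppose that $\beta$ has coefficients $(\lambda_I)$ at $x$. Then, for some $\gamma$ supported on rays inactive for $x$, the vector $\beta-\gamma$ has coefficients $(\lambda_I')$ at $x'$, with $\lambda'_I=\lambda_I$ whenever $r\notin I$. If $x_r\in V_r^\circ$, one can take $\gamma=0$.
\end{corollary}

\begin{proof}
Choose the vectors $g_I$ of Lemma~\ref{lem:independent} for $x$. Then $\alpha=\beta-\sum_I\lambda_Ig_I$ satisfies $\alpha\bx\equiv0$. Apply Lemma~\ref{lem:step} with $y=x_r'$. It remains to note that $g_I\bx'\equiv C_I(x')$ if $r\notin I$, and that $g_I\bx'$ is a multiple of $C_I(x')$ if $r\in I$, by Lemma~\ref{lem:fiber}.
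\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

If $\beta$ exists, then \eqref{eq:formula} at $x=z$ gives $\alpha\bz\equiv\beta\bz\equiv0$. Conversely, suppose that $\alpha\bz\equiv0$. Until Step 4, all tuples satisfy $x_r=z_r$ for $r\in J_0$.

\smallskip
\emph{Step 1: constructing $\beta$.} Choose $m_r\in V_r^\circ$ for each $r\notin J_0$. Order $J\setminus J_0$ so that each block is consecutive. Replacing $z_r$ by $m_r$ in this order gives admissible tuples
\[
z=x^0,\ x^1,\ \dots,\ x^n=m.
\]
The vector $\alpha$ has zero coefficients at $x^0$. Apply Corollary~\ref{cor:move} to each replacement, and let $\beta$ be the result of subtracting all the corrections from $\alpha$.

Since $m_r-\varepsilon z_r$ is nef, (L1) shows that a ray inactive for $x^j$ is inactive for every $x^i$ with $i\leq j$. Hence $\beta$ agrees with $\alpha$ on active rays, and later corrections do not disturb earlier identities. So $\beta$ has coefficients $(\lambda^j_I)$ at every $x^j$, where $\lambda_I^0=0$ and $\lambda^j_I$ changes only when an index in $B_I$ is replaced. Put $\lambda_I=\lambda_I^n$.

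\smallskip
\emph{Step 2: constructing the forms $\varphi_I$.} In this step, $x_r\in V_r^\circ$ for all $r\notin J_0$, so Corollary~\ref{cor:move} applies without corrections. Suppose first that $x$ differs from $m$ only on $B_I$. Changing these entries one at a time, we obtain a number $\varphi_I(x)$ with
\[
\varphi_I(x)\,C_I(m)\equiv\beta\bx-\sum_{I'\neq I}\lambda_{I'}C_{I'}(x).
\]
The right side is multilinear in $(x_r)_{r\in B_I}$, and $C_I(m)\not\equiv0$. Hence $\varphi_I$ extends to a multilinear form on $\prod_{r\in B_I}V_r$, and $\varphi_I(m)=\lambda_I$. We regard $\varphi_I$ as a function of all tuples that depends only on these entries.

We claim that
\[
E(x)=\beta\bx-\sum_I\varphi_I(x)C_I(x)
\]
is $\equiv0$. Assume first that $x$ agrees with $m$ on $J_2$, and induct on the number of blocks on which $x$ differs from $m$. If there is at most one, the claim holds by construction. Otherwise, let $B_I$ and $B_{I'}$ be two of them. Reset the entries in $B_I$ to those of $m$, apply the induction hypothesis, and then restore these entries using Corollary~\ref{cor:move}. Only the coefficient of $I$ can change, so $E(x)$ is a multiple of $C_I(x)$. By the same argument, it is a multiple of $C_{I'}(x)$. Lemma~\ref{lem:independent} gives $E(x)\equiv0$.

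Changing an entry in $J_2$ preserves all coefficients, so the claim holds in general. Since $E$ is multilinear in $(x_r)_{r\notin J_0}$, it follows that $E(x)\equiv0$ for arbitrary $x_r\in V_r$ ($r\notin J_0$).

\smallskip
\emph{Step 3: the forms vanish at $z$.} Suppose not, and let $B_I$ be the last block in our order with $\varphi_I(z)\neq0$. Let $x^j$ be the tuple reached just before the first replacement in $B_I$. For each earlier block $B_{I'}$, we have $\lambda^j_{I'}=\lambda_{I'}=\varphi_{I'}(x^j)$. For each later block, we have $\lambda^j_{I'}=0=\varphi_{I'}(x^j)$. Finally, $\lambda_I^j=0$. Comparing the expressions for $\beta\bx^j$ from Steps 1 and 2 gives $\varphi_I(z)C_I(x^j)\equiv0$, contradicting Lemma~\ref{lem:independent}.

\smallskip
\emph{Step 4: the indices in $J_0$.} If $J_0$ is nonempty, Lemma~\ref{lem:fiber} provides a multilinear form $\psi$ on $\prod_{r\in J_0}V_r$ with
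\[
\prod_{r\in J_0}x_r\equiv\psi(x)\prod_{r\in J_0}z_r.
\]
Replacing each $\varphi_I$ by $\psi\varphi_I$ gives \eqref{eq:formula} for all tuples.\qed

\section{Lengths of walls}

In this section, we turn Theorem~\ref{thm:main} into a statement about one-dimensional faces. For a wall $\pi$ and $\beta\in\R^{\Sigma(1)}$, define the \textbf{signed length}
\[
\ell_\pi(\beta)=\sum_{\pi\cup\eta\in\Sigma(d)}\omega(\pi\cup\eta)\big(\beta_\eta-w_\pi(\beta)*u_\eta\big).
\]
For pseudocubical $\beta$, this is the weighted length of the face of $C(\beta)$ associated to $\pi$.

Call $\tau\in\Sigma(d-2)$ \textbf{transversal} if $\dim P_\tau(z_I)\geq|I|$ for all $I\subseteq J$. Call $*$ \textbf{generic} if, for every cone, the inverse Gram matrix of its generators has no zero entry. This excludes only a proper algebraic set of inner products.

\begin{theorem}\label{thm:walls}
In the setting of Theorem~\ref{thm:main}, assume one of the following:
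\begin{enumerate}
\item[(a)] the collection is supercritical, and for each $r\in J$, we have $u_\rho*u_\eta\geq0$ whenever $\rho\in S_r$ and $\eta\notin S_r$ span a cone of $\Sigma$;
\item[(b)] the inner product is generic.
\end{enumerate}
Then equality holds in \eqref{eq:AF} if and only if, for some $c>0$, the vector $z_1-cz_2$ agrees on all active rays with a vector $\beta$ such that $\ell_\pi(\beta)=0$ for every wall $\pi$ containing a transversal cone.
\end{theorem}

\begin{remark}
Case (a) holds for every inner product if $z_3,\dots,z_d$ have positive coordinates, and then every cone of dimension $d-2$ is transversal. The angle condition in (a) also holds for the inner product on Bergman fans used in \cite[Section~6.3]{NOR}. Case (b) places no condition on the reference complexes.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
By \eqref{eq:expand}, we have $\ell_\pi(\beta)=\beta e_\pi$. The same formula shows that, for $\tau\in\Sigma(d-2)$, we have $\beta e_\tau\equiv0$ if and only if $\ell_\pi(\beta)=0$ for all walls $\pi\supset\tau$. Iterating \eqref{eq:expand} gives
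\begin{equation}\label{eq:flags}
\bz\equiv\sum_{\tau\in\Sigma(d-2)}c_\tau e_\tau,\qquad c_\tau=\sum_{(\rho_3,\dots,\rho_d)}\ \prod_{r\in J}\big(z_r^{\{\rho_3,\dots,\rho_{r-1}\}}\big)_{\rho_r},
\end{equation}
where the last sum runs over the orderings of the rays of $\tau$. The same expansion, on the fan of faces of $\tau$, shows that $c_\tau=\MVol_\tau(P_\tau(z_3),\dots,P_\tau(z_d))$. By \cite[Theorem~5.1.8]{Schneider}, $c_\tau\neq0$ exactly when $\tau$ is transversal. Hence the stated condition implies $(z_1-cz_2)\bz\equiv0$, and so implies equality.

Conversely, suppose that equality holds, and take $\beta$ from Theorem~\ref{thm:main}. We must show that $\beta e_\tau\equiv0$ for each transversal $\tau$.

\smallskip
\emph{Case} (a). Suppose that $\rho\in S_r$ and $\eta\notin S_r$ span a cone. Then
\[
0\leq(z_r^\rho)_\eta=-z_{r,\rho}\frac{u_\rho*u_\eta}{u_\rho*u_\rho},
\]
so $u_\rho*u_\eta=0$. It follows that $w_\pi(z_r)=w_{\pi\cap S_r}(z_r)$ for every cone $\pi$, and that $(z_r^\pi)_\eta=0$ for $\eta\notin S_r$. By \eqref{eq:flags}, the rays of a transversal cone $\tau$ can therefore be ordered so that $\rho_r\in S_r$ for all $r$. There are no critical sets, so Theorem~\ref{thm:main}(2) gives $\beta e_\tau\equiv0$.

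\smallskip
\emph{Case} (b). Call a nonzero pseudocubical value $m$ with support $S$ \emph{full} if $w_\sigma(m)\in\sigma^\circ$ for every cone $\sigma$ meeting $S$. A full value is interior among the pseudocubical values in $\R^S$. It also has $\dim C(m)=d$, as one sees from the vertices along a maximal chain of cones starting at a ray in $S$.

Choose $m_r\in V_r^\circ$, where $V_r=\R^{S_r}$. If $\sigma$ meets $S_r$, then genericity and \eqref{eq:coeff} show that no $c^\sigma_\rho$ vanishes identically on $V_r$. These functionals are nonnegative on $V_r^\circ$, hence positive there. So each $m_r$ is full. By \eqref{eq:compare}, the collection is supercritical, and therefore $\beta m_3\cdots m_d\equiv0$.

A transversal cone meets every $S_r$, so it suffices to prove the following for every regular triple of dimension $d\geq3$: \emph{if $m_3,\dots,m_d$ are full and $\beta m_3\cdots m_d\equiv0$, then $\beta e_\tau\equiv0$ for each $\tau\in\Sigma(d-2)$ that meets all of their supports.}

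Choose $\rho\in\tau$ in the support of $m_3$. The collection $m$ is supercritical, so Lemma~\ref{lem:step}, with $\gamma=0$, gives $\beta e_\rho m_4\cdots m_d\equiv0$. If $d=3$, we are done. Otherwise, \eqref{eq:face} gives $\beta^\rho m_4^\rho\cdots m_d^\rho\equiv0$ on $\Sigma^\rho$. If $\rho$ lies in the support of $m_r$, then $m_r^\rho$ is cubical. If not, then $m_r^\rho$ is the restriction of $m_r$ to the rays of the star. In either case, $m_r^\rho$ is full and $\tau^\rho$ meets its support. The claim follows by induction on $d$.
\end{proof}

\section{Application: matroids and Lorentzian polynomials}

Theorem~\ref{thm:general} applies to convex divisors on every Lorentzian fan, and its strength depends on how large the spaces $V_r$ can be taken. We now make it explicit in two settings. In both, the first paragraph of the proof of Theorem~\ref{thm:main} converts the description of the kernel into a description of the equality cases.

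\subsection{Generalized permutohedra on Bergman fans}

Let $\sM$ be a loopless matroid of rank $d+1\geq4$ on $E$. The rays of its Bergman fan $\Sigma_\sM$ are the nonempty proper flats, and products are degrees in its Chow ring. For $i\in K\subseteq E$, define
\[
h_{K,i}(F)=[i\in F]-[K\subseteq F],
\]
where brackets denote indicators. This is the restriction of the convex function $v\mapsto v_i-\min_{k\in K}v_k$, so it is nef. Up to linear functions it is independent of $i$, and we then write $h_K$.

If $\rk K\geq2$, the \textbf{principal truncation} $T_K\sM$ is the matroid of rank $d$ whose flats are the flats $F$ of $\sM$ with $F\supseteq K$ or $\rk(F\cup K)\geq\rk F+2$. By \cite[Theorem~3.2.3]{BES}, the product $h_Kx_2\cdots x_d$ equals the product of the restrictions of $x_2,\dots,x_d$ to $\Sigma_{T_K\sM}$. If $\rk K=1$, then $h_K\equiv0$.

Let $P_3,\dots,P_d\subseteq\R^E$ be generalized permutohedra, translated to contain the origin in their relative interiors. Put $z_r(F)=\max_{p\in P_r}\sum_{i\in F}p_i$. There is a partition $\Pi_r$ of $E$ such that $P_r$ spans the space of vectors with sum zero on each part, and $P_r$ is the product of its projections to the parts \cite[Section~3.3]{Fujishige}.

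\begin{theorem}\label{thm:matroid}
Suppose that $\bz\not\equiv0$. Then Theorem~\ref{thm:general} holds on $\Sigma_\sM$ with
\[
V_r=\operatorname{span}\{h_{K,i}\mid K\text{ is contained in a part of }\Pi_r\}.
\]
If the collection is supercritical, then $\alpha\bz\equiv0$ if and only if $\alpha$ agrees on all active flats with a vector $\beta$ that is linear on the Bergman fan of every rank-three matroid
\[
T_{K_3}\cdots T_{K_d}\sM\qquad\text{with each $K_r$ contained in a part of }\Pi_r.
\]
Here each truncation is taken along a set of rank at least two in the current matroid.
\end{theorem}

\begin{proof}
The vector $z_r$ is nef and nonnegative, and it vanishes exactly on the flats that are unions of parts of $\Pi_r$. The generators of $V_r$ vanish on these flats too, so $V_r\subseteq\R^{S_r}$.

The product decomposition gives $z_r(F)=\sum_{B\in\Pi_r}f_B(F\cap B)$, with $f_B(\emptyset)=f_B(B)=0$. Each summand is a combination of the indicators $[K\subseteq F]$, for $\emptyset\neq K\subseteq B$, with coefficients adding to zero. It is therefore a combination of the differences $h_{B,i}-h_{K,i}$. Hence $z_r\in V_r$, and we have a reference collection.

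In the supercritical case, \eqref{eq:formula} says that $\beta h_{K_3}\cdots h_{K_d}\equiv0$ for all choices of the $K_r$. Equivalently, $\beta\equiv0$ on the Bergman fan of each iterated truncation. By Poincar\'e duality for matroids \cite[Theorem~6.19]{AHK}, this means that $\beta$ is linear there.
\end{proof}

For supercritical polytopes, the kernel is spanned by linear functions and inactive rays \cite{SvH}. The corresponding statement for Bergman fans is false.

\begin{example}
Let $E$ be the union of three disjoint pairs $K_1,K_2,K_3$. Let $\sM$ be the rank-four matroid whose nonbases are the three sets $K_i\cup K_j$. Let $P_3$ be the sum of three segments, one in each pair, so that $z_3\equiv h_{K_1}+h_{K_2}+h_{K_3}$. Truncating successively gives $h_{K_1}h_{K_2}h_{K_3}=1$, so the collection is supercritical. Put
\[
\beta=h_E-\sum_ie_{K_i}-\sum_{i<j}e_{K_i\cup K_j}.
\]
Of the six flats appearing here, those that are flats of $T_{K_1}\sM$ are the three containing $K_1$. These are also all the proper flats of $T_{K_1}\sM$ that contain a given $k\in K_1$. Representing $h_E$ by $h_{E,k}$, we see that $\beta$ restricts to zero on $\Sigma_{T_{K_1}\sM}$. By symmetry, $\beta z_3\equiv0$.

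Now $h_E^3=1$, and $e_Fh_E^2$ is $1$ if $\rk F=1$ and $0$ otherwise. Thus $\beta h_E^2=1$. Every rank-one flat $F$ is active, because $e_Fh_{K_i}h_E=1$ when $F\not\subseteq K_i$. So $h_E^2$ annihilates all linear functions and all inactive rays, and $\beta$ is not in their span.
\end{example}

\subsection{Lorentzian polynomials}

For a Lorentzian polynomial $f$ and nonnegative vectors $z_3,\dots,z_d$, we may take $V_r=\R^{S_r}$. Theorem~\ref{thm:general} then determines the kernel of the Hessian of $\partial_{z_3}\cdots\partial_{z_d}f$, whenever this quadratic form is nonzero, by Conditions (2) and (3) of Theorem~\ref{thm:main}.

For convex bodies, the contribution of a critical set $I$ comes from a pair of bodies in the subspace spanned by the members of $I$ \cite{SvH,XZ}. One might therefore expect $\varphi_I$ to be induced by a vector in $V_I$. Our last example shows that more general multilinear forms are needed.

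\begin{example}
Let $g=\sum_{|\kappa|=3}2^{-\kappa\cdot\kappa}\,y^\kappa/\kappa!$ in the variables $y_1,\dots,y_4$. The Hessian of each $\partial_ig$ is congruent to the matrix with diagonal entries $1/4$ and all other entries $1$. So $g$ is strictly Lorentzian. Let $q(y_1,y_2)$ be any quadratic form with $q(1,1)=0$. For small $\varepsilon>0$,
\[
f=(y_3+y_4)(g+\varepsilon y_3q)
\]
is a product of Lorentzian polynomials, hence Lorentzian \cite[Corollary~2.32]{BH}.

Take $z_3=z_4=e_1+e_2$ and $V_3=V_4=V=\operatorname{span}(e_1,e_2)$. All rays are active, the set $I=\{3,4\}$ is critical, and $C_I$ is a multiple of $y_3+y_4$. For $\alpha=e_3-e_4$, the quadratic form $\partial_\alpha g$ is divisible by $y_3-y_4$. Hence
\[
\partial_x\partial_{x'}\partial_\alpha f=\varepsilon(\partial_x\partial_{x'}q)(y_3+y_4)\qquad\text{for }x,x'\in V.
\]
So $\alpha\bz\equiv0$, and $\varphi_I$ is a nonzero multiple of the polarization of $q$.

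The possible forms $q$ make up a two-dimensional space. On the other hand, a vector $\gamma\in V$ induces the form $\partial_x\partial_{x'}\partial_\gamma g$, which does not depend on $q$. The induced forms that vanish at $z$ span a space of dimension at most one. Thus, for most $q$, the form $\varphi_I$ is not induced by any vector in $V_I$.
\end{example}

\end{document}
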